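\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AInn}{\operatorname{AInn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cl}[1]{\langle#1\rangle}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\title{$\Z^2$-actions on Kirchberg algebras without Rohlin towers}
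\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Izumi and Matui's classification of locally
$KK$-trivial outer $\Z^2$-actions on Kirchberg algebras, using neither
the Rohlin property nor equivariant $KK$-theory.
\end{abstract}

\section{Introduction}

A Kirchberg algebra is a $C^*$-algebra that is separable, nuclear, simple
and purely infinite. By the work of Kirchberg \cite{Kir} and Phillips
\cite{Phi}, $KK$-theory determines these algebras and the homomorphisms
between them. Nakamura \cite{N} proved that it also determines their
aperiodic automorphisms. For actions of $\Z^2$, the $KK$-classes of the
individual automorphisms are no longer enough. Izumi and Matui \cite{IM}
showed that, when these classes are all trivial, an outer action $\alpha$
on $A$ is determined by an element $\Phi(\alpha)$ of $KK^1(A,A)$. The only
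restriction on this element is that it annihilates the class of the unit,
if there is one.

We know of three routes to their theorem. The original one passes through
Nakamura's Rohlin theorem and its equivariant version, an analysis of dual
coactions, and uniqueness and absorption of outer actions on $\Oi$.
The second is Izumi and Matui's theory of poly-$\Z$ group actions
\cite{IM1,IM2}, which builds on the same tools and on a computation of the
$K$-theory of the continuous asymptotic centralizer \cite{IMW}. The third
is Gabe and Szab\'o's classification by equivariant $KK$-theory \cite{GS2}.
It rests on their stable uniqueness theorem \cite{GS1}, and is translated
into topological terms by Meyer's Baum--Connes argument \cite{Me}.
The last two theories of course reach far beyond $\Z^2$.

The aim of this paper is to prove the whole theorem, unital and non-unital,
with the original invariant and including its range
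(Theorems \ref{unital} and \ref{nonunital}), without any of these tools.
Apart from basic $K$-theory, we use only the non-equivariant
Kirchberg--Phillips theory and two lemmas of Kishimoto and Nakamura on
a single outer automorphism. They are stated in Section 2. Nakamura's
classification is not assumed, and comes out as Corollary \ref{Nakamura}.

The idea is the following. Given a path of unitaries $u_t$ starting at $1$,
we want to solve $u_1\approx v\sigma(v)^*$. Averaging a central isometry
solves this equation with an isometry in place of the unitary $v$. Under
an invariant central projection of $K_0$-class zero, an explicit formula
turns such isometries into a unitary. We then cut the unit into projections
of classes $1,-1,1,\dots,-1,1$ and pair off neighbours in the two possible
ways, which carries us from one end of the path to the other. The errors
lie in orthogonal corners, so the length of the path plays no role.
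The resulting Lemma \ref{key} drives the intertwining argument (Section 4),
untwists cocycle actions (Section 5), and converts the vanishing of $\Phi$
into asymptotic innerness (Section 6).

Several ideas are borrowed. The plan of treating one generator as an
automorphism of the crossed product by the other is that of \cite{IM},
and so is the realization of the invariant by an intertwining over $[0,1]$.
Central isometries with orthogonal translates occur in
\cite[Section 6]{IM}, and averaging them is the basic device of
\cite[Section 3]{GS2}. The pairing of neighbours goes back to Haagerup and
R\o rdam \cite{HR} and Phillips \cite{Phi}; see also \cite[Theorem 7]{N}.
The closest precedent for the proof of Lemma \ref{key} is Szab\'o's paper
\cite{Sz}, which proves cohomology vanishing in the presence of
$\mathcal O_2$ and applies Phillips' argument to homotopies of equivariant
homomorphisms. For the passage from mutual domination to unitary
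equivalence, see also \cite{PS}. Our contribution is to combine these
devices into one estimate with universal constants, and to show that this
estimate suffices for the classification.

\section{Preliminaries}

For a unital $C^*$-algebra $A$, we write $U(A)$ for the unitary group and
$U(A)_0$ for its identity component. With the point-norm topology,
$\Aut(A)$ is a topological group. Its quotient by the inner automorphisms
is $\Out(A)$, and an automorphism is aperiodic if it has infinite order
there. All paths are continuous. We fix a free ultrafilter $\omega$ on
$\N$, write $A^\omega$ for the ultrapower, and set
$A_\omega=A^\omega\cap A'$. The compact operators are denoted by $\K$.
An automorphism is $KK$-trivial if it has the $KK$-class of the identity.

\begin{df}
Let $\alpha$ and $\beta$ be actions of $\Z^2$ on $A$.
\begin{enumerate}
\item $\alpha$ is outer if $\alpha_g$ is not inner for any $g\neq0$, and
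locally $KK$-trivial if every $\alpha_g$ is $KK$-trivial.
\item $\alpha$ and $\beta$ are $KK$-trivially cocycle conjugate if
$\mu\alpha_g\mu^{-1}=\Ad u_g\circ\beta_g$ for a $KK$-trivial
$\mu\in\Aut(A)$ and unitary multipliers $u_g$ forming a $\beta$-cocycle,
that is, $u_{g+h}=u_g\beta_g(u_h)$.
\end{enumerate}
\end{df}

We abbreviate $\alpha_1=\alpha_{(1,0)}$ and $\alpha_2=\alpha_{(0,1)}$.
A $\beta$-cocycle amounts to two unitaries $u_1,u_2$ with
$u_1\beta_1(u_2)=u_2\beta_2(u_1)$.

Let $A$ be unital. We call $(\sigma,\rho)$ an \emph{outer pair} if the
classes of $\sigma,\rho\in\Aut(A)$ generate a copy of $\Z^2$ in $\Out(A)$.
The implementing unitary of $A\rtimes_\rho\Z$ is denoted by $\lambda$.
Whenever $\sigma\rho\sigma^{-1}=\Ad w\circ\rho$, we can extend $\sigma$ to
an automorphism $\tilde\sigma$ of $A\rtimes_\rho\Z$ by
$\tilde\sigma(\lambda)=w\lambda$.

We use the following facts from \cite{C} about a unital purely infinite
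simple algebra $A$. One has $K_1(A)=U(A)/U(A)_0$. Nonzero projections with
the same $K_0$-class are equivalent, and each nonzero projection has
nonzero proper subprojections of every class. The other results that we
quote are the following two theorems; see also \cite{R} for the first.

\begin{thm}[\cite{Kir}, \cite{KP}, {\cite[Section 4]{Phi}}]\label{KP}
Let $A$ be a unital Kirchberg algebra, and let $X$ be a point, a compact
interval or a circle.
\begin{enumerate}
\item Every element of $KK(A,C(X,A))$ sending $[1]$ to $[1]$ is the class
of a unital homomorphism.
\item If unital homomorphisms $\phi,\psi:A\to C(X,A)$ have the same
$KK$-class, then $\phi=\lim_{t\to\infty}\Ad W_t\circ\psi$ pointwise for a
path of unitaries $(W_t)_{t\geq0}$ in $C(X,A)$.
\item Some isomorphism $A\to A\otimes\Oi$ has the $KK$-class of
$a\mapsto a\otimes1$.
\item $A_\omega$ is purely infinite and simple.
\end{enumerate}
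\end{thm}

\begin{thm}[{\cite[Lemma 1.1]{Kis}, \cite[Lemmas 2 and 3]{N}}]\label{KN}
\mbox{}
\begin{enumerate}
\item An outer automorphism of a unital Kirchberg algebra $A$ induces an
outer automorphism of $A_\omega$.
\item Let $\theta$ be an outer automorphism of a unital purely infinite
simple $C^*$-algebra, and let $\ep>0$. Every nonzero projection has a
nonzero subprojection $q$ with $\norm{q\theta(q)}<\ep$.
\end{enumerate}
\end{thm}

\section{Cohomology vanishing for free automorphisms}

In this section and the next, $A\subset B$ is a unital inclusion of
separable $C^*$-algebras, and $\Aut(B,A)$ is the group of
$\sigma\in\Aut(B)$ with $\sigma(A)=A$. When no $B$ is mentioned, we mean
$B=A$.

\begin{df}
We say that $\sigma\in\Aut(B,A)$ is \emph{free} if there is an isometry
$S\in A^\omega\cap B'$ such that $S^*\sigma^k(S)=0$ for all $k\neq0$.
\end{df}

If $\sigma$ is free, the same $S$ shows that $\Ad u\circ\sigma$ is free for
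$u\in U(A)$, and that $\id\otimes\sigma$ is free for
$C([0,1],A)\subset C([0,1],B)$. If $I$ is an interval of $N$ integers, then
\begin{equation}\label{average}
S_I=N^{-1/2}\sum_{k\in I}\sigma^k(S)
\end{equation}
is an isometry with $\norm{\sigma(S_I)-S_I}\leq2/\sqrt N$. Disjoint
intervals give orthogonal ranges.

\begin{lem}\label{free}
\begin{enumerate}
\item If $\sigma$ is free and $D\subset B^\omega$ is a separable
$C^*$-subalgebra, then $A^\omega\cap D'$ contains a unital copy of $\Oi$
fixed pointwise by $\sigma$.
\item An aperiodic automorphism of a unital Kirchberg algebra $A$ is free.
If $(\sigma,\rho)$ is an outer pair on $A$, then $\tilde\sigma$ is free for
$A\subset A\rtimes_\rho\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix representatives of a dense sequence in $D$, and let $F_m\subset B$
consist of the $m$-th coordinates of the first $m$ of them. Taking suitable
coordinates of $S_I$ for $m$ long disjoint intervals $I$, we find isometries
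$T_{1,m},\dots,T_{m,m}\in A$ which, up to $1/m$, have orthogonal ranges, are
fixed by $\sigma$ and commute with $F_m$. The sequences $(T_{i,m})_{m\geq i}$
generate the required algebra.

(2) An outer pair induces an action of $\Z^2$ on $A_\omega$, which is outer
by Theorem \ref{KN} (1). Repeated use of Theorem \ref{KN} (2) gives a nonzero
projection $q\in A_\omega$ almost orthogonal to any prescribed finite set of
its nontrivial translates. By Theorem \ref{KP} (4), $q$ dominates the range
of an isometry. A diagonal sequence of such isometries is an isometry
$T\in A_\omega$ with $T^*\sigma^k\rho^l(T)=0$ for all $(k,l)\neq(0,0)$. The
same argument for $\Z$ proves the first assertion. For the second, average
$T$ over $\rho$ as in \eqref{average}. The $\sigma$-translates of the average
still have orthogonal ranges. Another diagonal sequence gives such an
isometry which is fixed by $\rho$, and hence commutes with $\lambda$.
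\end{proof}

The next lemma is the core of the paper.

\begin{lem}\label{key}
For every $\ep>0$ there exist $N\in\N$ and $\delta\in(0,\ep)$, depending
only on $\ep$, with the following property. Let $\sigma\in\Aut(B,A)$ be free
and let $F\subset B$ be finite, possibly empty. Suppose that
$u:[0,1]\to U(A)$ is a path with $u_0=1$ and
\[
\norm{[u_t,\sigma^{-k}(b)]}\leq\delta\qquad(t\in[0,1],\ b\in F,\ 0\leq k<N).
\]
Then there is a path $v:[0,1]\to U(A)$ with $v_0=1$ and
\[
\norm{u_t\sigma(v_t)-v_t}<\ep,\quad\norm{[v_t,b]}<\ep
\qquad(t\in[0,1],\ b\in F).
\]
\end{lem}
\begin{proof}
Put $\eta=\ep/100$, take $N$ with $2/\sqrt N\leq\eta$, and put
$\delta=\eta/N^2$. We may assume $F=F^*$. For $a,a'\in U(A^\omega)$ and
$x\in A^\omega$, we write $x:a\ar{c}a'$ if
\[
\norm{a'\sigma(x)-xa}\leq c\eta\quad\text{and}\quad
\norm{[x,b]}\leq c\eta\quad(b\in F).
\]
Taking the adjoint reverses an arrow. The constants add when parallel
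arrows are added, and when contractions are composed.

\smallskip
\emph{Step 1: isometries.}
Let $w$ be one of the unitaries $u_t$. Put $w^{(0)}=1$ and
$w^{(k+1)}=w\sigma(w^{(k)})$. With $S$ as in the definition of freeness,
define
\[
x=N^{-1/2}\sum_{k=0}^{N-1}w^{(k)}\sigma^k(S),\qquad
y=N^{-1/2}\sum_{k=0}^{N-1}w^{(k)*}\sigma^k(S).
\]
Both are isometries. Replacing $x$ by $w\sigma(x)$, or $y$ by $\sigma(y)w^*$,
only shifts the range of summation by one. Moreover
$\norm{[w^{(k)},b]}\leq N\delta$ for $b\in F$ and $k<N$. Hence
$x:1\ar{1}w$ and $y:w\ar{1}1$.

\smallskip
\emph{Step 2: unitaries in corners.}
By Lemma \ref{free} (1), fix a unital copy of $\Oi$ in $A^\omega$ that is
fixed by $\sigma$ and commutes with $B$ and all $\sigma^k(S)$. Let
$p\in\Oi$ be a nonzero projection with $[p]=0$ in $K_0(\Oi)=\Z$. Then
$p\Oi p$ contains a Cuntz pair $(s_1,s_2)$, that is,
$s_1^*s_1=s_2^*s_2=s_1s_1^*+s_2s_2^*=p$. Put
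\[
x'=p+(s_1-p)xx^*,\qquad y'=p+(s_1-p)yy^*,
\]
so that $x':w\ar{4}w$ and $y':1\ar{4}1$. Since $\Oi$ commutes with $x$ and
$y$, both $(x',s_2x)$ and $(s_2y,y')$ are Cuntz pairs in $pA^\omega p$.
Therefore
\[
W(w,p)=x'(s_2y)^*+(s_2x)y'^*
\]
is a unitary of $pA^\omega p$, and $W(w,p):1\ar{10}w$.

\smallskip
\emph{Step 3: crossing the path.}
Choose points $1=w_0,w_1,\dots,w_n=u_1$ on the path, where $n\geq1$ and
$\norm{w_j-w_{j-1}}\leq\eta$. Choose nonzero projections
$e_0,f_1,e_1,\dots,f_n,e_n$ in $\Oi$ with sum $1$, such that $[e_j]=1$ and
$[f_j]=-1$. With sums over $1\leq j\leq n$, define unitaries
\begin{align*}
U&=e_0+\sum w_j(f_j+e_j), & V&=e_0+\sum W(w_j,f_j+e_j),\\
U'&=\sum w_{j-1}(e_{j-1}+f_j)+u_1e_n, &
V'&=\sum W(w_{j-1},e_{j-1}+f_j)+e_n,\\
U''&=(1-e_n)+u_1e_n, & V''&=W(u_1,1-e_n)+e_n.
\end{align*}
The norm of a sum over orthogonal corners is the maximum of the norms, so
\[
V:1\ar{10}U,\qquad V':U''\ar{10}U',\qquad V'':U''\ar{10}u_1.
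\]
Also $U-U'=\sum(w_j-w_{j-1})f_j$, so that $1:U\ar{1}U'$. Thus
$V''V'^*V:1\ar{31}u_1$. Representing this unitary by a sequence of
unitaries, we find $v\in U(A)$ with $v:1\ar{32}u_1$.

\smallskip
\emph{Step 4: the parameter.}
Apply what we have proved to $C([0,1],A)\subset C([0,1],B)$ and the path
$s\mapsto(u_{st})_t$. This gives a path of unitaries $v_t:1\ar{32}u_t$.
In particular $v_0:1\ar{32}1$, and $v_tv_0^*:1\ar{64}u_t$ is the required
path.
\end{proof}

Gluing gives an asymptotic version.

\begin{lem}\label{asymp}
Let $\rho\in\Aut(A)$ be free, and let $C:[0,1]\times[0,\infty)\to U(A)$ be
continuous with $C(0,t)=1$. There is a path $z:[0,\infty)\to U(A)$ such that
\[
\lim_{t\to\infty}\norm{C(1,t)\rho(z_t)-z_t}=0.
\]
If $\sup_r\norm{[C(r,t),a]}\to0$ for all $a\in A$, then we can arrange that
$\norm{[z_t,a]}\to0$ for all $a\in A$.
\end{lem}
\begin{proof}
Apply Lemma \ref{key} to the path $r\mapsto C(r,\cdot)$ in $C([n,n+1],A)$.
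We get continuous maps $v_n:[0,1]\times[n,n+1]\to U(A)$ with $v_n(0,t)=1$ and
\[
\norm{C(r,t)\rho(v_n(r,t))-v_n(r,t)}<\ep_n,\quad
\norm{[v_n(r,t),a]}<\ep_n\quad(a\in F_n),
\]
where $\ep_n\to0$. In general we take $F_n=\emptyset$. Under the additional
hypothesis we can let $F_n$ increase to a dense subset of $A$, provided that
$F_n$ and $\ep_n$ change slowly enough. The path
$g_n(r)=v_n(r,n+1)^*v_{n+1}(r,n+1)$ starts at $1$. Up to $\ep_n+\ep_{n+1}$,
it is fixed by $\rho$ and commutes with $F_n$. Put $z_t=v_n(1,t)g_n(t-n)$ for
$t\in[n,n+1]$. These definitions agree at the integers, and $z$ has the
stated properties.
\end{proof}

\section{Equivariant Nakamura's theorem}

Let $\AInn(B,A)$ be the set of automorphisms of $B$ of the form
$\lim_{t\to\infty}\Ad u_t$ for a path $u:[0,\infty)\to U(A)$. The inverse of
such an automorphism is $\lim\Ad u_t^*$, and $\AInn(B,A)$ is a subgroup of
$\Aut(B,A)$. The following theorem takes the place of \cite[Theorem 5]{N} and
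\cite[Theorem 4.11]{IM}. Like them, it is proved by the intertwining argument
of Evans and Kishimoto \cite{EK}.

\begin{thm}\label{EK}
If $\sigma,\tau\in\Aut(B,A)$ are free and $\tau\sigma^{-1}\in\AInn(B,A)$,
then $\mu\sigma\mu^{-1}=\Ad w\circ\tau$ for some $\mu\in\AInn(B,A)$ and
$w\in U(A)$.
\end{thm}
\begin{proof}
Let $\emptyset=E_0\subset E_1\subset\cdots$ be finite sets with dense union
in $B$, and let $N_n,\delta_n$ be the constants of Lemma \ref{key} for
$\ep=2^{-n}$. Put $\theta_0=\sigma$, $\theta_1=\tau$ and $V_{-2}=V_{-1}=1$.
We construct free automorphisms $\theta_n$, unitaries $V_n\in A$ and paths
$u^n:[0,\infty)\to U(A)$ starting at $1$, such that
\begin{equation}\label{ind}
\theta_{n+1}=\lim_{t\to\infty}\Ad u^n_t\circ\theta_n,\qquad
\norm{[u^n_t,\theta_n^{-k}(b)]}\leq\delta_n
\end{equation}
for $t\geq0$, $0\leq k<N_n$ and $b\in F_n:=E_n\cup\Ad V_{n-2}(E_n)$. After an
inner perturbation of $\sigma$, the hypothesis provides $u^0$.

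Suppose that $\theta_n,\theta_{n+1},u^n,V_{n-2},V_{n-1}$ are given. Note that
$F_{n+1}$ is then already determined. For $T>0$ put
\[
w_n=u^n_T,\qquad\theta_{n+2}=\Ad w_n\circ\theta_n,\qquad
u^{n+1}_t=u^n_T(u^n_{T+t})^*.
\]
The equality in \eqref{ind} holds for $n+1$. Since $\Ad u^n_t$ converges in
$\Aut(B)$, so does the inequality once $T$ is large. Fix such a $T$.
Lemma \ref{key}, applied to $\theta_n$ and $u^n|_{[0,T]}$, gives a path
$(v^n_r)_{r\in[0,1]}$ in $U(A)$ from $1$ to a unitary $v_n$, which commutes
with $F_n$ up to $2^{-n}$ and satisfies
$\norm{v_n^*w_n\theta_n(v_n)-1}<2^{-n}$. Put $V_n=v_nV_{n-2}$. This completes
the induction.

Fix $i\in\{0,1\}$ and let $n$ run through $i,i+2,\dots$. The images of
$b\in E_n$ under $\Ad(v^n_rV_{n-2})$ and under its inverse stay within
$2^{-n}$ of their values at $r=0$. Concatenating the paths $v^n_rV_{n-2}$, we
see that $\mu_i=\lim\Ad V_n$ exists and belongs to $\AInn(B,A)$. The unitaries
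$d_n=V_n^*w_nw_{n-2}\cdots w_i\,\theta_i(V_n)$ satisfy
\[
\norm{d_n-d_{n-2}}=\norm{v_n^*w_n\theta_n(v_n)-1}<2^{-n},
\]
so they converge to some $c_i\in U(A)$. Hence
\[
\theta_{n+2}=\Ad V_n\circ\Ad d_n\circ\theta_i\circ\Ad V_n^*
\longrightarrow\mu_i\circ\Ad c_i\circ\theta_i\circ\mu_i^{-1}.
\]
By \eqref{ind} we have $\theta_{m+1}\theta_m^{-1}\to\id$, so the limits for
$i=0$ and $i=1$ coincide. Take $\mu=\mu_1^{-1}\mu_0$.
\end{proof}

With Theorem \ref{KP} (2) and Lemma \ref{free} (2), this yields Nakamura's
theorem.

\begin{cor}\label{Nakamura}
If aperiodic automorphisms $\sigma,\tau$ of a unital Kirchberg algebra have
the same $KK$-class, then $\mu\sigma\mu^{-1}=\Ad w\circ\tau$ for a
$KK$-trivial automorphism $\mu$ and a unitary $w$.
\end{cor}

\section{Untwisting cocycle actions of $\Z^2$}

In this section we prove the second cohomology vanishing theorem of
\cite[Section 7]{IM}. As there, an exact solution is obtained from
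approximate ones by successive conjugations, an idea of Ocneanu. Our
approximate solutions lie on a single path, so no $K$-theoretic obstruction
has to be corrected between the steps.

\begin{prop}\label{untwist}
Let $(\sigma,\rho)$ be an outer pair on a unital Kirchberg algebra $A$, with
$\sigma\rho\sigma^{-1}=\Ad w\circ\rho$ and $w\in U(A)_0$. There exist
$a,b\in U(A)$ such that $b\sigma(a)w=a\rho(b)$. In particular,
$\Ad b\circ\sigma$ and $\Ad a\circ\rho$ commute.
\end{prop}
\begin{proof}
In $B=A\rtimes_\rho\Z$, the equation says that $\Ad b\circ\tilde\sigma$ fixes
$a\lambda$. Apply Lemma \ref{asymp}, with $C(\cdot,t)$ a fixed path from $1$
to $w$. We get unitaries $z_t$ such that the free automorphisms
$\sigma_t=\Ad z_t^*\circ\tilde\sigma$ satisfy
$\sigma_t(\lambda)=z_t^*w\rho(z_t)\lambda\to\lambda$.

Let $N_n,\delta_n$ be the constants of Lemma \ref{key} for $\ep=2^{-n}$.
Choose $t_1<t_2<\cdots$ so that
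$\norm{\sigma_t(\lambda)-\lambda}\leq\eta_n:=\delta_n/(4N_n)$ for $t\geq t_n$.
For $t\in[t_n,t_{n+1}]$ put $u_t=z_t^*z_{t_n}$. Then
$\sigma_t=\Ad u_t\circ\sigma_{t_n}$, and for $0\leq k<N_n$,
\[
\norm{[u_t,\sigma_{t_n}^{-k}(\lambda)]}
\leq\norm{[u_t,\sigma_{t_n}(\lambda)]}+2N_n\eta_n
\leq(2+2N_n)\eta_n\leq\delta_n.
\]
Lemma \ref{key} with $F=\{\lambda\}$ gives $v_n\in U(A)$ such that
\[
\norm{[v_n,\lambda]}<2^{-n},\qquad
\norm{v_n^*z_{t_{n+1}}^*z_{t_n}\sigma_{t_n}(v_n)-1}<2^{-n}.
\]
Put $V_n=v_{n-1}\cdots v_1$, $a_n=V_n^*\rho(V_n)$ and
$b_n=V_n^*z_{t_n}^*\sigma(V_n)$. The two norms just displayed equal
$\norm{a_{n+1}-a_n}$ and $\norm{b_{n+1}-b_n}$, so $a=\lim a_n$ and
$b=\lim b_n$ exist. Finally,
\[
(\Ad b_n\circ\tilde\sigma)(a_n\lambda)-a_n\lambda
=V_n^*(\sigma_{t_n}(\lambda)-\lambda)V_n\longrightarrow0.\qedhere
\]
\end{proof}

\section{Classification of locally $KK$-trivial actions}

Let $A$ be a unital Kirchberg algebra, and let $\Gamma$ be the path component
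of the identity in $\Aut(A\otimes\K)$. We identify an endomorphism $\theta$
of $A$ with $\theta\otimes\id_\K$. Unitary multipliers of $A\otimes\K$ are
given the strict topology, in which they form a path connected group. So
$\Gamma$ contains the inner automorphisms and, by Theorem \ref{KP} (2), the
$KK$-trivial automorphisms of $A$.

We view $KK^1(A,A)=KK(A,C_0((0,1),A))$ as the kernel of the evaluation map
$KK(A,C(\T,A))\to KK(A,A)$. Each $x\in KK^1(A,A)$ induces a map
$x_*:K_0(A)\to K_1(A)$. A loop $\theta$ of endomorphisms of $A\otimes\K$
with $KK(\theta_t)=1$ is a homomorphism into $C(\T,A\otimes\K)$, and we put
\[
\cl{\theta}=KK(\theta)-KK(j)\in KK^1(A,A),
\]
where $j$ is the constant loop $\id$. This class is unchanged by free
homotopy, and by conjugation with a loop of unitary multipliers.

Call a path $\theta:[0,1]\to\Gamma$ \emph{closable} if
$\theta_1\theta_0^{-1}$ is inner. Then $\Ad W_t\circ\theta_t$ is a loop for
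some path $W$ of unitary multipliers, and we let $\cl{\theta}$ be its class.
Two choices of $W$ differ by a loop of unitaries times a path of scalars, so
$\cl{\theta}$ is well defined. There are two rules of computation.
\begin{enumerate}
\item[(a)] Constant paths, and paths $\Ad W_t$ with $W$ a path of unitary
multipliers on $[0,1]$, have class zero.
\item[(b)] The class is additive under pointwise composition and under
concatenation of closable paths.
\end{enumerate}
Rule (a) is clear. For (b) it suffices to treat the pointwise composition of
two loops $\theta,\theta'$, because a concatenation is a pointwise composition
of reparametrized paths and a constant. The loop $\theta$ defines an
automorphism $\Theta$ of $C(\T,A\otimes\K)$, whose restriction to
$C_0((0,1),A\otimes\K)$ is homotopic to $\id\otimes\theta_0$ and hence
$KK$-trivial. Thus
$KK(\theta\theta')=\Theta_*(KK(j)+\cl{\theta'})=KK(\theta)+\cl{\theta'}$.

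Suppose that $\sigma,\rho\in\Gamma$ commute modulo inner automorphisms. Take a
path $\gamma$ in $\Gamma$ from an inner automorphism to $\sigma$, and put
\[
\Phi(\sigma,\rho)=\cl{\gamma^{-1}\rho\gamma}.
\]
For a locally $KK$-trivial action $\alpha$, put
$\Phi(\alpha)=\Phi(\alpha_1,\alpha_2)$. With $\gamma_0=\id$, this is the
definition in \cite[Section 8]{IM}.

\begin{lem}\label{Phi}
\begin{enumerate}
\item $\Phi(\sigma,\rho)$ does not depend on $\gamma$. It is unchanged by inner
perturbations of $\sigma$ and $\rho$, and by simultaneous conjugation in
$\Gamma$. In particular, $\Phi(\alpha)$ is invariant under $KK$-trivial cocycle
conjugacy.
\item $\Phi(\sigma\sigma',\rho)=\Phi(\sigma,\rho)+\Phi(\sigma',\rho)$.
\item $\Phi(\alpha)_*[1]=0$ for every locally $KK$-trivial action $\alpha$ on
$A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Any path from an inner automorphism to an inner perturbation of $\sigma$
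has the form $\gamma\ell$ with $\ell$ closable. By (b), the contributions of
$\ell^{-1}$ and $\ell$ cancel. Replacing $\rho$ by $\Ad u\circ\rho$ multiplies
$\gamma_t^{-1}\rho\gamma_t$ by $\Ad\gamma_t^{-1}(u)$, and conjugation
multiplies it by constants. These have class zero by (a).

(2) Take paths $\gamma,\gamma'$ from $\id$ to $\sigma,\sigma'$. Follow
$\gamma'$ by $\gamma\sigma'$, and use (a) and (b).

(3) Choose $\gamma$ in $\Aut(A)$, from some $\Ad v$ to $\alpha_1$. Then
$\gamma^{-1}\alpha_2\gamma$ runs from $\Ad(v^*\alpha_2(v))\circ\alpha_2$ to
$\alpha_2$. As $v^*\alpha_2(v)\in U(A)_0$, it can be closed by unitaries of
$A$. The resulting homomorphism $A\to C(\T,A)$ is unital, so it agrees with
$j$ on $[1]$.
\end{proof}

\begin{prop}\label{exist}
Every $x\in KK^1(A,A)$ with $x_*[1]=0$ equals $\Phi(\alpha)$ for some locally
$KK$-trivial outer action $\alpha$ of $\Z^2$ on $A$.
\end{prop}
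\begin{proof}
We first represent $x$ by a loop in $\Aut(A)$, as Dadarlat \cite{D} showed to
be possible. Theorem \ref{KP} (1) gives a loop $\phi$ of unital endomorphisms
with $\cl{\phi}=x$. By Theorem \ref{KP} (2), after conjugating $\phi$ by a
unitary we can join $\phi_0$ to $\id$ through unital endomorphisms. Moving the
base point along this path, we may assume $\phi_0=\phi_1=\id$. Now apply
Theorem \ref{KP} (2) with $X=[0,1]$. It gives a continuous map
$W:[0,1]\times[0,\infty)\to U(A)$ such that $\Ad W(r,t)$ extends continuously
to the square $[0,1]\times[0,\infty]$, with $\phi$ on the edge $t=\infty$. The
other three edges form a loop $\theta$ in $\Aut(A)$, based at $\id$, with
$\cl{\theta}=x$.

Fix an aperiodic automorphism $\nu$ of $\Oi$, for instance the shift of the
canonical generators indexed by $\Z$. It is $KK$-trivial, since $\C\subset\Oi$
is a $KK$-equivalence. Let $S\in(\Oi)_\omega$ witness its freeness. Put
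$D=A\otimes\Oi$ and $\rho=\id\otimes\nu$. By Theorem \ref{KP} (2), the
automorphism $\Theta=(\theta_r\otimes\id)_r$ of $C([0,1],D)$ is asymptotically
inner. The isometry $1\otimes S$ shows that $\rho$ and $\Theta\rho$ are free on
this algebra. Theorem \ref{EK} gives an asymptotically inner $\mu$ and a
unitary $u$ with $\mu^{-1}\rho\mu=\Ad u\circ\Theta\rho$. Being asymptotically
inner, $\mu$ is given by a path $(\mu_r)_r$ of $KK$-trivial automorphisms of
$D$. Put $\gamma_r=\mu_r\mu_0^{-1}$ and $\sigma=\gamma_1$. Then
\begin{equation}\label{loop}
\gamma_r^{-1}\rho\gamma_r
=\mu_0\circ\Ad u_r\circ(\theta_r\otimes\id)\circ\rho\circ\mu_0^{-1}.
\end{equation}
Comparing $r=0$ with $r=1$ gives
$\sigma^{-1}\rho\sigma=\Ad\mu_0(u_1u_0^*)\circ\rho$. Hence
$\sigma\rho\sigma^{-1}=\Ad w\circ\rho$ with $w\in U(D)_0$.

Consider $\sigma'=\sigma\otimes\nu$ and $\rho'=\rho\otimes\id$ on
$D\otimes\Oi$. They form an outer pair, because $\sigma'^k\rho'^l$ moves the
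central sequence $1\otimes1\otimes S$ if $k\neq0$, and moves
$1\otimes S\otimes1$ if $k=0\neq l$. Compute $\Phi(\sigma',\rho')$ with the
path $\gamma_r\otimes\nu_r$, where $\nu_r$ joins an inner automorphism to
$\nu$. By \eqref{loop}, (a) and (b), the result is
$\cl{\theta\otimes\id\otimes\id}$. This class becomes $x$ when
$A\otimes\Oi\otimes\Oi$ is identified with $A$ by Theorem \ref{KP} (3). By
Proposition \ref{untwist}, suitable inner perturbations of $\sigma'$ and
$\rho'$ commute. They generate the required action, by Lemma \ref{Phi} (1).
\end{proof}

We turn to uniqueness. The relation between $KK^1(A,A)$ and asymptotically
central paths of unitaries is the subject of \cite{IMW}. We need only a weak
form of it, because Lemma \ref{asymp} imposes no equicontinuity on $C$.

\begin{lem}\label{inner}
Let $\kappa,\rho\in\Aut(A)$ be $KK$-trivial, with $\rho$ aperiodic. Suppose
that $\kappa\rho\kappa^{-1}=\Ad w\circ\rho$ with $w\in U(A)_0$, and that
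$\Phi(\kappa,\rho)=0$. Then the extension $\tilde\kappa$ with
$\tilde\kappa(\lambda)=w\lambda$ belongs to $\AInn(A\rtimes_\rho\Z,A)$.
\end{lem}
\begin{proof}
Write $\kappa=\lim_{t\to\infty}\gamma_t$ with $\gamma_t=\Ad v_t$, and put
$c_t=v_t^*w\rho(v_t)$. Then
\[
\Ad c_t=\gamma_t^{-1}\circ(\Ad w\circ\rho)\circ\gamma_t\circ\rho^{-1}
\longrightarrow\id.
\]
So $\theta_t=\Ad c_t$ and $\theta_\infty=\id$ define a closable path on
$[0,\infty]$, whose class is $\Phi(\kappa,\Ad w\circ\rho)=0$. Since
$[c_0]=[w]=0$ in $K_1(A)$, we can alter $c$ on $[0,1]$ so that $c_0=1$. Now
$\theta$ is a loop in $\Aut(A)$, and its class is still zero by (a) and (b).

By Theorem \ref{KP} (2) for the circle, there is a continuous map
$W:[0,\infty]\times[0,\infty)\to U(A)$ with $W(0,t)=W(\infty,t)$ such that
\[
\lim_{t\to\infty}\sup_r\norm{\Ad W(r,t)(a)-\theta_r(a)}=0\qquad(a\in A).
\]
As $\theta_0=\id$, we may replace $W(r,t)$ by $W(r,t)W(0,t)^*$ and assume
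$W(0,t)=W(\infty,t)=1$. Put
\[
C(r,t)=W(r,t)^*c_{\min\{r,t\}}.
\]
Then $C(0,t)=1$, $C(\infty,t)=c_t$ and $\sup_r\norm{[C(r,t),a]}\to0$ for all
$a\in A$. Lemma \ref{asymp} gives an asymptotically central path of unitaries
$z_t$ with $\norm{c_t-z_t\rho(z_t)^*}\to0$. Hence $\Ad(v_tz_t)\to\kappa$ on
$A$. Since $v_tc_t\rho(v_t)^*=w$ for $t\geq1$, we also have
\[
\Ad(v_tz_t)(\lambda)=v_tz_t\rho(z_t)^*\rho(v_t)^*\lambda
\longrightarrow w\lambda.\qedhere
\]
\end{proof}

\begin{prop}\label{unique}
Locally $KK$-trivial outer $\Z^2$-actions $\alpha,\beta$ on $A$ with
$\Phi(\alpha)=\Phi(\beta)$ are $KK$-trivially cocycle conjugate.
\end{prop}
\begin{proof}
Put $\rho=\alpha_2$ and $B=A\rtimes_\rho\Z$. By Corollary \ref{Nakamura} and
Lemma \ref{Phi} (1), we may assume $\beta_2=\Ad a\circ\rho$ with $a\in U(A)$.
Then $\lambda'=a\lambda$ implements $\beta_2$. Extend $\alpha_1$ and $\beta_1$
to automorphisms $\tilde\alpha$ and $\tilde\beta$ of $B$ fixing $\lambda$ and
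$\lambda'$, respectively. Both are free by Lemma \ref{free} (2). The
automorphism $\tilde\beta\tilde\alpha^{-1}$ sends $\lambda$ to
$\beta_1(a)^*a\lambda$, and $\beta_1(a)^*a\in U(A)_0$. By Lemma \ref{Phi},
\[
\Phi(\beta_1\alpha_1^{-1},\rho)=\Phi(\beta)-\Phi(\alpha)=0.
\]
So $\tilde\beta\tilde\alpha^{-1}\in\AInn(B,A)$ by Lemma \ref{inner}, and
Theorem \ref{EK} gives $\mu\in\AInn(B,A)$ and $u_1\in U(A)$ with
$\mu\tilde\alpha\mu^{-1}=\Ad u_1\circ\tilde\beta$.

The restriction of $\mu$ to $A$ is asymptotically inner, hence $KK$-trivial.
Conjugation by $U(A)$ preserves the closed set $U(A)\lambda=U(A)\lambda'$, so
$\mu(\lambda)=u_2\lambda'$ for some $u_2\in U(A)$. Thus
$\mu\alpha_i\mu^{-1}=\Ad u_i\circ\beta_i$ on $A$ for $i=1,2$. Finally,
$\Ad u_1\circ\tilde\beta$ fixes $\mu(\lambda)=u_2\lambda'$, and this is the
cocycle identity $u_1\beta_1(u_2)=u_2\beta_2(u_1)$.
\end{proof}

Lemma \ref{Phi} and Propositions \ref{exist} and \ref{unique} together prove
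the main theorem of \cite{IM}.

\begin{thm}\label{unital}
For a unital Kirchberg algebra $A$, the invariant $\Phi$ is a bijection from
the set of locally $KK$-trivial outer $\Z^2$-actions on $A$, modulo
$KK$-trivial cocycle conjugacy, onto
\[
\{x\in KK^1(A,A)\mid x_*[1]=0\}.
\]
\end{thm}

The non-unital case is reduced to this one along the lines of \cite{IM}.

\begin{thm}\label{nonunital}
For a non-unital Kirchberg algebra $D$, the invariant $\Phi$ is a bijection
from the set of locally $KK$-trivial outer $\Z^2$-actions on $D$, modulo
$KK$-trivial cocycle conjugacy, onto $KK^1(D,D)$.
\end{thm}
\begin{proof}
Since $D$ is stable \cite[Chapter 4]{R}, we can write $D=A\otimes\K$ with $A$
unital and $[1]=0$ in $K_0(A)$. Let $e_{kl}$ be the matrix units of
$1\otimes\K$. If $\theta\in\Aut(D)$ is $KK$-trivial, choose $s\in D$ with
$s^*s=\theta(e_{11})$ and $ss^*=e_{11}$. Perturbing $\theta$ by the unitary
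multiplier $\sum_ke_{k1}s\,\theta(e_{1k})$ makes it fix every $e_{kl}$, so that
it comes from $\Aut(A)$. In particular $\theta\in\Gamma$. Thus $\Phi$ is
defined, and is invariant by Lemma \ref{Phi} (1). By Theorem \ref{unital}, it
remains to show that each locally $KK$-trivial outer action $\alpha$ on $D$ has
a cocycle perturbation coming from an action on $A$.

Choose unitary multipliers $u,v$ such that $\sigma=\Ad u\circ\alpha_1$ and
$\rho=\Ad v\circ\alpha_2$ come from $\Aut(A)$. They form an outer pair. The
unitary $w=u\alpha_1(v)\alpha_2(u)^*v^*$ satisfies
$\sigma\rho\sigma^{-1}=\Ad w\circ\rho$, so it commutes with $1\otimes\K$ and
lies in $A\otimes1$. By the Pimsner--Voiculescu sequence, the map
$K_1(A)\to K_1(A\rtimes_\rho\Z)$ is injective, and its image contains
$[\lambda]$ because $[1]=0$. As $\tilde\sigma$ acts trivially on this image,
$[w\lambda]=[\lambda]$, and hence $w\in U(A)_0$. With $a,b$ from
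Proposition \ref{untwist},
\[
bu\,\alpha_1(av)=b\sigma(a)w\,v\alpha_2(u)
=a\rho(b)\,v\alpha_2(u)=av\,\alpha_2(bu).
\]
So $bu$ and $av$ define an $\alpha$-cocycle, and the perturbed action is
generated by the automorphisms $\Ad b\circ\sigma$ and $\Ad a\circ\rho$ of $A$.
\end{proof}

\end{document}
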